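\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\dD}{{\partial\mathbb D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
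\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A Sharp Quantitative Borg-Type Theorem]{A Sharp Quantitative Borg-Type Theorem for CMV Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative Borg-type theorem for arbitrary CMV operators with scalar, matrix-valued, or operator-valued Verblunsky coefficients. If the spectrum lies in an arc, then the deviation of the coefficients from a geometric sequence is bounded at each step, with optimal constants, by the integral over the arc of the arcsine of the reflection coefficient. The uniqueness theorem of Gesztesy and Zinchenko is the case in which this integral vanishes.

For scalar coefficients we also obtain the optimal quantitative form of Rakhmanov's theorem, determine all values taken by reflectionless Verblunsky coefficients with spectrum in a given closed set, and show that the Borg-type theorem fails on every arc if ``reflectionless'' is replaced by ``almost periodic''.
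\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our purpose is to replace the Borg-type uniqueness theorem for CMV operators by sharp inequalities that hold for every CMV operator, reflectionless or not.

We first describe the operators. Let $\cH\neq\{0\}$ be a separable complex Hilbert space and $\al=\{\al_k\}_{k\in\Z}$ a sequence of operators on $\cH$ with $\|\al_k\|<1$, the Verblunsky coefficients. The \emph{scalar case} is $\cH=\C$. Put $\rho_k=(I-\al_k^*\al_k)^{1/2}$, $\widetilde\rho_k=(I-\al_k\al_k^*)^{1/2}$, and
\begin{equation}\label{1.1}
\Theta_k=\begin{pmatrix}-\al_k&\widetilde\rho_k\\ \rho_k&\al_k^*\end{pmatrix},\quad
V=\bigoplus_{j\in\Z}\Theta_{2j},\quad W=\bigoplus_{j\in\Z}\Theta_{2j+1},\quad U=VW,
\end{equation}
where the unitary block $\Theta_k$ acts on the sites $k-1,k$ of $\ell^2(\Z;\cH)$. The five-diagonal unitary $U=U_\al$ is the CMV operator, in the conventions of \cite{GZ06}, \cite{Zi10}.

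Let $\D$ be the open unit disk. We write $|E|$ for the length of $E\subseteq\dD$ and set $\mu_0(E)=|E|/(2\pi)$. With a closed arc $A=\{e^{i\theta}\,|\,\theta_0\le\theta\le\theta_1\}$, $0<\theta_1-\theta_0\le2\pi$, we associate
\begin{equation}\label{1.2}
\ka=(2\pi-|A|)/4,\qquad g=-e^{i(\theta_0+\theta_1)/2}.
\end{equation}
Thus the complementary arc has length $4\ka$ and midpoint $g$.

In the scalar case let $\Psi_k$ and $z^{-1}\Phi_k$ be the Schur functions with Schur parameters $\al_k,\al_{k-1},\dots$ and $-\ol{\al_{k+1}},-\ol{\al_{k+2}},\dots$, respectively. Their boundary values define the modulus of the reflection coefficient (cf.\ \cite{Re15} for self-adjoint operators),
\begin{equation}\label{1.3}
R(\ze)=\frac{|\Psi_k(\ze)-\ol{\Phi_k(\ze)}|}{|1-\Phi_k(\ze)\Psi_k(\ze)|}\in[0,1]\quad\text{for a.e. }\ze\in\dD,
\end{equation}
which does not depend on $k$. One calls $U$ reflectionless on $E$ if $R=0$ a.e.\ on $E$; see Definition \ref{d2.3} for general $\cH$.

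We now recall earlier work. Borg \cite{Bo46} showed that a periodic Schr\"odinger potential without spectral gaps is constant, and Flaschka \cite{Fl75} obtained the version for Jacobi matrices. Simon \cite[Sect.\ 11.14]{Si05} proved that periodic scalar Verblunsky coefficients with $\si(U)=\dD$ vanish. Gesztesy and Zinchenko passed to arcs and to reflectionless coefficients, and Zinchenko then treated matrix-valued coefficients.

\begin{theorem}[\cite{GZ06}, \cite{Zi10}]\label{t1.1}
Let $\dim\cH<\infty$. If $\si(U)=A$ and $U$ is reflectionless on $A$, then $\al_k=g^k\sin(\ka)Y$, $k\in\Z$, for some unitary $Y$ on $\cH$.
\end{theorem}

The closest quantitative results we know concern other operators. For periodic Jacobi matrices, Golinskii \cite{Go17} bounded the oscillation of the coefficients by the size of the gaps, with constants that grow with the period. Extending results of Deift and Simon \cite{DS83}, Remling \cite{Re11} proved a sharp lower bound for the off-diagonal entries of reflectionless Jacobi matrices and studied the case of equality. Sharp upper bounds for reflectionless Dirac potentials are due to Remling and Zeng \cite{RZ24} and to Remling \cite{Re24}; see \cite{BT17} for related amplitude bounds for finite-gap solutions of the nonlinear Schr\"odinger equation. All these results presuppose a reflectionless operator.

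Our principal result, Theorem \ref{t4.1}, does not. For any scalar $\al$ and any closed arc $A\supseteq\si(U)$, including $A=\dD$, it states that for all $k\in\Z$,
\begin{equation}\label{1.4}
\big|\arcsin|\al_k|-\ka\big|\le\ep,\quad d(\al_{k+1},g\al_k)\le2\ep,\quad\text{where }\ \ep=\int_A\arcsin(R)\,d\mu_0 .
\end{equation}
Here $d(a,b)\ge|a-b|$ is the spherical distance between the points of the upper unit hemisphere that lie above $a,b\in\D$. Both bounds are attained whenever $\ka+\ep<\pi/2$, that is, for every arc and every value of $\ep$ below its trivial maximum. The theorem holds with the same constants for every $\cH$. Its case $\ep=0$ is Theorem \ref{t1.1}, now without the restriction $\dim\cH<\infty$. For scalar periodic coefficients of any period, $4\ep$ is the total length of the gaps inside $A$.

As in \cite{GZ06}, the starting point is the exponential Herglotz representation. There it is applied to the diagonal of the resolvent, and the resulting first trace formula involves only the product $\al_k\ol{\al_{k+1}}$. We apply it to all quadratic forms of two $2\times2$ block Caratheodory functions and compare the two functions at a suitably chosen point outside $A$. The idea of using the full $2\times2$ Weyl matrix to get a sharp bound appears in \cite{Re24}, where its matrix logarithm is used.

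Section \ref{s2} introduces the reflection angle, which replaces $\arcsin(R)$ for general $\cH$, and Section \ref{s3} derives trace inequalities for it. Section \ref{s4} contains the principal result and its consequence for Rakhmanov's theorem. In Section \ref{s5} we characterize geometric sequences by a case of equality, and we show that the first bound in \eqref{1.4} gives the exact range of reflectionless coefficients for every closed set of positive length. Section \ref{s6} shows that in \eqref{1.4} one cannot replace $\ep$ by a multiple of $|A\setminus\si(U)|$, even for almost periodic coefficients. Appendix \ref{A} lists the standard facts we quote, and Appendix \ref{B} supplies the Weyl--Titchmarsh theory for general $\cH$.

\section{The Reflection Angle}\label{s2}

In this section we attach to $U$ a function on $\dD$ that measures its reflection.

\begin{hypothesis}\label{h2.1}
Let $\al=\{\al_k\}_{k\in\Z}$ be a sequence of operators on $\cH$ with $\|\al_k\|<1$, $k\in\Z$, and let $U$ be given by \eqref{1.1}.
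\end{hypothesis}

Scalar products are linear in the second argument. Let $\Phi_k,\Psi_k$ be the contraction-valued analytic functions on $\D$ constructed in Appendix \ref{B}; in \cite{GZ06}, \cite{Zi10} they are called $\Phi_+(\cdot,k)$ and $\Phi_-(\cdot,k)^{-1}$. Since $\|\Phi_k(z)\|\le|z|$, we may define on $\cH^2$
\begin{equation}\label{2.1}
\cS_k=\begin{pmatrix}0&\Phi_k\\ \Psi_k&0\end{pmatrix},\quad
\cM_k=(I+\cS_k)(I-\cS_k)^{-1},\quad \tM_k=D\cM_kD^{-1},
\end{equation}
where $D(z)=\diag(I,zI)$. The following facts are proved in Appendix \ref{B}.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}. The functions $\cM_k,\tM_k$ are analytic in $\D$, and
\begin{gather}
\cM_k(0)=\begin{pmatrix}I&0\\2\al_k&I\end{pmatrix},\qquad
\tM_k(0)=\begin{pmatrix}I&-2\al_{k+1}^*\\0&I\end{pmatrix},\label{2.2}\\
\cM_k(z)=B_k^*(U_k+z)(U_k-z)^{-1}B_k+\begin{pmatrix}0&-\al_k^*\\ \al_k&0\end{pmatrix},\label{2.3}\\
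\cM_k(z)=T_k\tM_{k-1}(z)T_k^*.\label{2.4}
\end{gather}
Here $U_k$ is unitarily equivalent to $U$, the operators $B_k,T_k$ are bounded and independent of $z$, and $T_k$ is boundedly invertible.
\end{lemma}

Let $\cM$ be any of the functions $\cM_k,\tM_k$. By Lemma \ref{l2.2}, $\cM$ continues analytically through $\dD\setminus\si(U)$ and is skew-adjoint there. Moreover, for $0\ne v\in\cH^2$, $F_v=(v,\cM v)$ is a Caratheodory function whose measure is supported in $\si(U)$. Let $\Xi_v$ be the boundary function of $\arg F_v$.

We say that a measurable $\eta\colon\dD\to[0,\pi/2]$ \emph{dominates} $\cM$ if for each $v\neq0$ one has $|\Xi_v|\le\eta$ a.e. By \eqref{A.1} this is equivalent to
\begin{equation}\label{2.5}
|\arg(v,\cM(z)v)|\le P[\eta](z),\quad z\in\D,\ v\ne0,
\end{equation}
where $P$ is the Poisson integral. It suffices to test \eqref{2.5} on a dense sequence $\{v_n\}$. Hence there is a smallest dominating function up to null sets, namely $\sup_n|\Xi_{v_n}|$.

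\begin{definition}\label{d2.3}
The \emph{reflection angle} $\om$ of $U$ is the smallest function dominating $\cM_0$. As in \cite{GZ06}, \cite{Zi10}, $U$ is \emph{reflectionless} on a Borel set $E\subseteq\dD$ if, for some $k$, the strong radial limits satisfy $\Psi_k(\ze)=\Phi_k(\ze)^*$ for a.e.\ $\ze\in E$.
\end{definition}

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1}.\\
$(i)$ $\om$ is the smallest dominating function of each of $\cM_k$, $\tM_k$, $k\in\Z$.\\
$(ii)$ $\om=\pi/2$ a.e.\ on $\dD\setminus\si(U)$.\\
$(iii)$ If $U$ is reflectionless on $E$, then $\om=0$ a.e.\ on $E$.\\
$(iv)$ In the scalar case, $\om=\arcsin(R)$ a.e.
\end{lemma}

\begin{proof}
$(i)$ By \eqref{2.4}, $\cM_k$ and $\tM_{k-1}$ have the same dominating functions. To compare $\cM_k$ with $\tM_k$, fix $x,y\in\cH$ and compress both to the span of $(x,0)^\top$ and $(0,y)^\top$, which reduces $D(z)$. The compressions $N$ and $\widetilde N=DND^{-1}$ are finite matrices with radial limits a.e. A function $\eta$ dominates $N$ if and only if, for a.e.\ $\ze$, the numerical range of $N(\ze)$ lies in the closed sector $|\arg w|\le\eta(\ze)$, and likewise for $\widetilde N$. These numerical ranges coincide because $D(\ze)$ is unitary. As $x,y$ are arbitrary, $(i)$ follows.

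$(ii)$ Off $\si(U)$, each $F_v$ is purely imaginary and a.e.\ nonzero.

$(iii)$ For $0<r<1$, the function $(I+r\cS_k)(I-r\cS_k)^{-1}$ has positive real part, and its strong radial limits are positive definite a.e.\ on $E$. So it satisfies \eqref{2.5} with $\eta=(\pi/2)\chi_{\dD\setminus E}$. Now let $r\uparrow1$.

$(iv)$ We drop the index $k$ and fix $\ze$ at which the limits exist and $\Phi\Psi\ne1$. Every $v$ has the form $(I-\cS)(x,y)^\top$, and then
\[
(v,\cM v)=(1-|\Psi|^2)|x|^2+(1-|\Phi|^2)|y|^2+2i\Im[(\Psi-\ol\Phi)x\ol y].
\]
All these numbers lie in the sector $|\arg w|\le\eta$ if and only if
\[
|\Psi-\ol\Phi|\cos\eta\le(1-|\Phi|^2)^{1/2}(1-|\Psi|^2)^{1/2}\sin\eta .
\]
Since $|1-\Phi\Psi|^2=|\Psi-\ol\Phi|^2+(1-|\Phi|^2)(1-|\Psi|^2)$, this means $R\le\sin\eta$.
\end{proof}

\section{Trace Inequalities}\label{s3}

In this section we estimate $\arg F_v(0)$ from the sign of $\Im F_v$ at one point outside the spectrum, and we introduce the metric $d$.

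\begin{hypothesis}\label{h3.1}
In addition to Hypothesis \ref{h2.1}, let $A\supseteq\si(U)$ be a closed arc, define $\ka,g$ by \eqref{1.2}, and put
\begin{equation}\label{3.1}
\ep=\int_A\om\,d\mu_0,\qquad \ze_t=ge^{2it},\quad |t|\le\ka .
\end{equation}
\end{hypothesis}

Note that $\dD\setminus A=\{\ze_t\,|\,|t|<\ka\}$, and that $\om\le\pi/2$ gives $\ka+\ep\le\pi/2$.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}, and let $F=(v,\cM_kv)$ or $F=(v,\tM_kv)$ with $v\ne0$. Then $|\arg F(0)|\le\ka+\ep$, and for $|t|<\ka$,
\begin{align}
\Im F(\ze_t)\ge0&\ \text{ implies }\ \arg F(0)\ge t-\ep,\label{3.2}\\
\Im F(\ze_t)\le0&\ \text{ implies }\ \arg F(0)\le t+\ep.\label{3.3}
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi$ be the boundary function of $\arg F$. By \eqref{A.1} and Lemma \ref{l2.4}\,$(i)$,
\[
\Big|\arg F(0)-\frac1\pi\int_{-\ka}^{\ka}\Xi(\ze_s)\,ds\Big|=\Big|\int_A\Xi\,d\mu_0\Big|\le\ep .
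\]
The first claim follows from $|\Xi|\le\pi/2$. The function $F(\ze_s)$ is purely imaginary with strictly decreasing imaginary part. So if $\Im F(\ze_t)\ge0$, then $\Xi(\ze_s)=\pi/2$ for $s<t$, and
\[
\frac1\pi\int_{-\ka}^{\ka}\Xi(\ze_s)\,ds\ge\frac{t+\ka}2-\frac{\ka-t}2=t .
\]
This proves \eqref{3.2}, and \eqref{3.3} is symmetric.
\end{proof}

For strict contractions $a,b$ on $\cH$ we define the metric
\begin{equation}\label{3.4}
d(a,b)=\sup_{\|x\|=\|y\|=1}\big|\arcsin\Re(y,ax)-\arcsin\Re(y,bx)\big| .
\end{equation}
It is unchanged if $a$ and $b$ are multiplied by the same unimodular number. Since $|\sin s-\sin s'|\le2|\sin((s-s')/2)|$, one has $\|a-b\|\le2\sin(d(a,b)/2)$.

In the scalar case $d$ is the spherical distance of Section \ref{s1}. Indeed, for $n\in\dD$, the distance from the point above $a$ to the point $n$ of the equator is $\pi/2-\arcsin\Re(\ol na)$. So \eqref{3.4} is at most the spherical distance by the triangle inequality, with equality when $n$ lies on a great circle through the points above $a$ and $b$.

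\section{The Quantitative Borg-Type Theorem}\label{s4}

We can now prove our principal result.

\begin{theorem}\label{t4.1}
Assume Hypothesis \ref{h3.1}. Then for all $k\in\Z$ and all unit vectors $x\in\cH$,
\begin{gather}
\sin(\ka-\ep)\le\|\al_kx\|\le\sin(\ka+\ep),\label{4.1}\\
d(\al_{k+1},g\al_k)\le2\ep ,\label{4.2}
\end{gather}
and \eqref{4.1} also holds for $\al_k^*$. In particular, $\|\al_{k+1}-g\al_k\|\le2\sin\ep$.
\end{theorem}

\begin{proof}
Fix $k$ and unit vectors $x,y\in\cH$, and put
\[
a=(y,\al_kx),\quad b=\ol g\,(y,\al_{k+1}x),\quad s=\arcsin\Im(e^{-i\ep}a),\quad s'=\arcsin\Im(e^{-i\ep}b).
\]
For $|t|\le\ka$ consider the vectors
\[
v_t=2^{-1/2}(x,e^{-it}y)^\top,\qquad \widetilde v_t=D(\ze_t)v_t=2^{-1/2}(x,ge^{it}y)^\top
\]
and the Caratheodory functions $F_t=(v_t,\cM_kv_t)$, $\widetilde F_t=(\widetilde v_t,\tM_k\widetilde v_t)$. As $D(\ze_t)$ is unitary, \eqref{2.1} gives
\begin{equation}\label{4.3}
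F_t(\ze_t)=\widetilde F_t(\ze_t),\quad |t|<\ka .
\end{equation}
By \eqref{2.2}, $F_t(0)=1+e^{it}a$ and $\widetilde F_t(0)=1-e^{it}\ol b$. Therefore,
\[
\Im\big[e^{-i(t+\ep)}F_t(0)\big]=\sin s-\sin(t+\ep),\quad
\Im\big[e^{-i(t-\ep)}\widetilde F_t(0)\big]=\sin s'-\sin(t-\ep).
\]
The angles $t\pm\ep$, $\arg F_t(0)$, and $\arg\widetilde F_t(0)$ lie in $[-\pi/2,\pi/2]$. Hence,
\begin{align}
\arg F_t(0)\le t+\ep&\ \text{ implies }\ s\le t+\ep,\label{4.4}\\
\arg\widetilde F_t(0)\ge t-\ep&\ \text{ implies }\ s'\ge t-\ep.\label{4.5}
\end{align}
By the first claim of Lemma \ref{l3.2}, we may take $t=\ka$ in \eqref{4.4} and $t=-\ka$ in \eqref{4.5}. This gives
\begin{equation}\label{4.6}
s\le\ka+\ep,\qquad s'\ge-\ka-\ep .
\end{equation}

Suppose that $s-s'>2\ep$, and choose $t$ with $s'+\ep<t<s-\ep$. Then $|t|<\ka$ by \eqref{4.6}. If the number in \eqref{4.3} has nonpositive imaginary part, then \eqref{3.3} and \eqref{4.4} give $s\le t+\ep$. Otherwise \eqref{3.2} and \eqref{4.5} give $s'\ge t-\ep$. Both contradict the choice of $t$, so
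\begin{equation}\label{4.7}
s-s'\le2\ep .
\end{equation}
Replacing $y$ by a unimodular multiple, we can multiply $a$ and $b$ by $\pm ie^{i\ep}$. This turns $(s,s')$ into $\pm(\arcsin\Re a,\arcsin\Re b)$. Thus \eqref{4.7} proves \eqref{4.2}, and \eqref{4.6} proves $\|\al_k\|\le\sin(\ka+\ep)$.

For the lower bound we may assume $\ep<\ka$. Let $\ep<t<\ka$. Since $\cM_k(\ze_t)$ is skew-adjoint, $\cS_k=(\cM_k-I)(\cM_k+I)^{-1}$ extends analytically to $\ze_t$ and is unitary there. Hence $X=\Psi_k(\ze_t)$ is unitary. Applying $\cM_k(I-\cS_k)=I+\cS_k$ to $(x,0)^\top$, we find
\[
\cM_k(\ze_t)(x,-Xx)^\top=(x,Xx)^\top .
\]
For $v=2^{-1/2}(x,-Xx)^\top$, the function $F=(v,\cM_kv)$ therefore satisfies $F(\ze_t)=0$ and $F(0)=1-(x,X^*\al_kx)$. Since $|\arg(1-c)|\le\arcsin|c|$ for $c\in\D$, \eqref{3.2} yields
\[
|(x,X^*\al_kx)|\ge\sin(t-\ep)\quad\text{for all unit vectors }x .
\]
So $X^*\al_k$ and its adjoint are bounded below by $\sin(t-\ep)$, and the same holds for $\al_k$ and $\al_k^*$. Finally, let $t\uparrow\ka$.
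\end{proof}

Lemma \ref{l2.4}\,$(iii)$ now gives the following extension of Theorem \ref{t1.1}.

\begin{corollary}\label{c4.2}
Assume Hypothesis \ref{h3.1}, and let $U$ be reflectionless on $E\subseteq A$. Then \eqref{4.1} and \eqref{4.2} hold with $|A\setminus E|/4$ in place of $\ep$. In particular, $\|\al_k\|\le\cos(|E|/4)$. If $E=A$, then $\al_k=g^k\sin(\ka)Y$, $k\in\Z$, for some unitary $Y$ on $\cH$.
\end{corollary}

The next example shows that Theorem \ref{t4.1} is optimal.

\begin{example}\label{e4.3}
Given an arc $A$ and $0\le\ep<\pi/2-\ka$, let $\al_k=g^k\sin(\ka+(-1)^k\ep)$. If $g=1$, this sequence has period two, and half the trace in \eqref{A.3} equals
\[
\frac{\cos\theta+\sin(\ka+\ep)\sin(\ka-\ep)}{\cos(\ka+\ep)\cos(\ka-\ep)} .
\]
This lies in $[-1,1]$ exactly when $-\cos2\ep\le\cos\theta\le\cos2\ka$. By (F2) and (F3) of Appendix \ref{A}, for any $g$,
\[
\si(U)=\{ge^{i\theta}\,|\,2\ka\le|\theta|\le\pi-2\ep\}\subseteq A ,
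\]
and $U$ is reflectionless on this set. Since $|A\setminus\si(U)|=4\ep$, Lemma \ref{l2.4} gives $\int_A\om\,d\mu_0=\ep$. Equality holds in \eqref{4.2} for all $k$ and in the upper bound of \eqref{4.1} for even $k$. If $\ep\le\ka$, it holds in the lower bound for odd $k$.
\end{example}

We turn to orthogonal polynomials. Let $d\nu=w\,d\mu_0+d\nu_{\rm s}$ be a probability measure on $\dD$, with $\nu_{\rm s}$ singular, such that $\Sigma=\{w>0\}$ has positive length. In our convention, its Verblunsky coefficient $\al_k$, $k\ge1$, is the value at $0$ of the $k$th monic orthogonal polynomial.

\begin{corollary}\label{c4.4}
Let $A$ be a closed arc containing all non-isolated points of the support of $\nu$, and put $\delta=|A|-|\Sigma|$. Then
\begin{equation}\label{4.8}
\limsup_{k\to\infty}\big|\arcsin|\al_k|-\ka\big|\le\delta/4,\qquad
\limsup_{k\to\infty}d(\al_{k+1},g\al_k)\le\delta/2 .
\end{equation}
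In particular, $\limsup_{k\to\infty}|\al_k|\le\cos(|\Sigma|/4)$. For each $A$ and each $\delta\in[0,|A|)$, some measure attains all three bounds.
\end{corollary}

\begin{proof}
Since $|\Sigma|>0$, one has $\sup_k|\al_k|<1$ \cite[Theorem 4.3.4]{Si05}. Any sequence $k_j\to\infty$ thus has a subsequence along which $\al_{k_j+k}\to\be_k\in\D$ for all $k\in\Z$. For every such right limit, $U_\be$ is reflectionless on $\Sigma$ by the CMV version of Remling's theorem \cite[Theorem 1.4]{BRZ09}, and $\si(U_\be)\subseteq A$ by \cite{LS06}. Corollary \ref{c4.2}, applied to $\be_0$ and $\be_1$, gives \eqref{4.8}. Equality holds for Example \ref{e4.3} with $\ep=\delta/4$, restricted to $k\ge1$: its measure has $w>0$ a.e.\ on $\si(U)$ and finite support off $\si(U)$ \cite[Sect.\ 11.1]{Si05}.
\end{proof}

For $\delta=0$ this is Rakhmanov's theorem and its extension to arcs by Bello and L\'opez \cite{BL98}. For $A=\dD$ and $\delta>0$, the earlier estimates we know are of order $\delta^{1/2}$; see \cite{De04} and \cite[Sects.\ 9.1, 13.4]{Si05}.

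\section{Extremal Verblunsky Coefficients}\label{s5}

In this section and the next, $\cH=\C$. Our first result characterizes the sequences of Theorem \ref{t1.1} with no assumption on the spectrum or on $R$. For reflectionless Jacobi matrices, a statement of this kind is in \cite{Re11}.

\begin{theorem}\label{t5.1}
Let $\al\subset\D$ and $\tau=\int_\dD\arcsin(R)\,d\mu_0$. Then $|\al_k|\le\sin\tau$ for all $k\in\Z$. Equality holds at two consecutive sites if and only if $\al_k=\al_0g^k$, $k\in\Z$, for some $g\in\dD$.
\end{theorem}

\begin{proof}
The inequality is \eqref{4.1} for $A=\dD$. Geometric sequences give equality by (F2) and Example \ref{e4.3} with $\ep=0$. For the converse we may assume $a=\sin\tau>0$.

Suppose first that $\al_k=a$ for one $k$, and write $\Phi=\Phi_k$, $\Psi=\Psi_k$. For $\xi\in\dD$, the quadratic form of $\cM_k$ at $2^{-1/2}(1,\xi)^\top$ is
\[
F_\xi=\frac{(1+\xi\Phi)(1+\ol\xi\Psi)}{1-\Phi\Psi},\qquad F_\xi(0)=1+\ol\xi a .
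\]
Take $\xi=-ie^{-i\tau}$. Then $F_\xi(0)=e^{i\tau}\cos\tau$ and $F_{\ol\xi}(0)=e^{-i\tau}\cos\tau$. The boundary arguments of these two functions are bounded in modulus by $\om$ and have integrals $\pm\int\om\,d\mu_0$, so they equal $\pm\om$ a.e. By \eqref{A.1}, $F_\xi F_{\ol\xi}$ is positive in $\D$, and hence equal to the constant $1-a^2$. Since $\xi+\ol\xi=-2a$, this says
\begin{align*}
0&=(1-2a\Phi+\Phi^2)(1-2a\Psi+\Psi^2)-(1-a^2)(1-\Phi\Psi)^2\\
&=[\Phi+\Psi-a(1+\Phi\Psi)]^2 .
\end{align*}
Thus $\Psi=(a-\Phi)/(1-a\Phi)$, and \eqref{A.2} gives $\Psi_{k-1}=-z^{-1}\Phi_k$. Comparing Schur parameters, we get $\al_{k-j}=\ol{\al_{k+j}}$. By (F2) we conclude that
\[
|\al_k|=a\ \text{ implies }\ \al_{k-j}/\al_k=\ol{\al_{k+j}/\al_k},\quad j\in\Z .
\]

Now let $|\al_0|=|\al_1|=a$, which is the general case up to a shift. Put $g=\al_1/\al_0$ and $b_j=\al_j/(\al_0g^j)$. Then $b_{-j}=\ol{b_j}$ and $b_{1-j}=\ol{b_{1+j}}$, so $b_{j+2}=\ol{b_{-j}}=b_j$. Since $b_0=b_1=1$, all $b_j$ equal $1$.
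\end{proof}

Next, let $E\subseteq\dD$ be closed with $|E|>0$. Let $\ga_j$ be the lengths of its gaps, $\ga=\sum_j\ga_j$, and $\ga_{\max}=\max_j\ga_j$, with $\ga=\ga_{\max}=0$ if $E=\dD$. Denote by $\cR_0(E)$ the set of $\al$ for which $\si(U)\subseteq E$ and $U$ is reflectionless on $E$.

\begin{theorem}\label{t5.2}
For every such $E$ and every $k\in\Z$,
\begin{equation}\label{5.1}
\{\al_k\,|\,\al\in\cR_0(E)\}=\big\{w\in\D\,\big|\,2\ga_{\max}-\ga\le4\arcsin|w|\le\ga\big\} .
\end{equation}
\end{theorem}

\begin{proof}
The inclusion $\subseteq$ is Corollary \ref{c4.2}, with $A$ the complement of a longest gap. For the converse we may take $k=0$ and $E\ne\dD$, and by (F2) only $|\al_0|$ matters.

Suppose first that $E$ has $N<\infty$ gaps $\{e^{i\theta}\,|\,a_j<\theta<b_j\}$ with disjoint closures. We use the familiar description of reflectionless operators by one point and one sign per gap (cf.\ \cite[Sect.\ 2]{PR11}). For $\phi\in\R^N$ put
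\begin{gather*}
c_j=\tfrac12(a_j+b_j-\ga_j\cos\phi_j),\qquad \psi=\tfrac14\textstyle\sum_j\ga_j\cos\phi_j,\\
H(z)=e^{i\psi}\prod_{j=1}^N\frac{(1-ze^{-ia_j})^{1/2}(1-ze^{-ib_j})^{1/2}}{1-ze^{-ic_j}}
=\exp\Big(i\int_\dD\Xi(\ze)\frac{\ze+z}{\ze-z}\,d\mu_0(\ze)\Big).
\end{gather*}
Here $\Xi(e^{i\theta})$ equals $-\pi/2$ on $(a_j,c_j)$, $\pi/2$ on $(c_j,b_j)$, and $0$ elsewhere. So $H$ is a Caratheodory function that is positive on the interior of $E$, and purely imaginary without zeros in the gaps. By the product formula, the mass $w_j$ of its measure at $e^{ic_j}$ is continuous in $\phi$ and vanishes exactly when $\sin\phi_j=0$. Put
\[
Q(z)=\sum_{j=1}^N\sgn(\sin\phi_j)\,w_j\frac{e^{ic_j}+z}{e^{ic_j}-z}.
\]
Both $H+Q$ and $H-Q$ are Caratheodory functions. Write $H(0)+Q(0)=p+iq$ with $p>0$, $q\in\R$, and let $m_\pm=(H\pm Q\mp iq)/p$. Then $m_+(0)=1$, and on the interior of $E$ one has $m_-=\ol{m_+}$ and $\Re m_\pm>0$. By (F1) there is a sequence $\al\subset\D$ with
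\[
\Phi_0=\frac{m_+-1}{m_++1},\qquad\Psi_0=\frac{m_--1}{m_-+1},
\]
and it is reflectionless on $E$. Moreover, $\frac12\tr\cM_0=(1+m_+m_-)/(m_++m_-)$. In the gaps the denominator $2H/p$ has no zeros, and at each of its poles exactly one of $m_\pm$ is singular. Hence $\tr\cM_0$ is analytic and purely imaginary in the gaps. By \eqref{2.3} and (F4), $\si(U)\subseteq E$, so $\al\in\cR_0(E)$.

Since $|H(0)|=1$ and $Q(0)$ is real,
\[
|\al_0|=\frac{|m_-(0)-\ol{m_+(0)}|}{|m_-(0)+m_+(0)|}=|\Gamma(\phi)|,\quad\text{where }\ \Gamma(\phi)=\sin\psi+iQ(0).
\]
The function $\Gamma$ is continuous and $2\pi\Z^N$-periodic, and $\Gamma(-\phi)=\ol{\Gamma(\phi)}$. With $e_j$ the standard basis vectors of $\R^N$,
\[
\Gamma(0)=\sin\frac\ga4,\qquad\Gamma(\pi e_j)=\sin\frac{\ga-2\ga_j}4,\qquad\Gamma(\pi,\dots,\pi)=-\sin\frac\ga4 .
\]
If $2\ga_{\max}\ge\ga$, both extreme radii in \eqref{5.1} are therefore attained.

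If $2\ga_{\max}<\ga$, we claim that $\Gamma$ has a zero. Otherwise it has a continuous argument $\vartheta$ on $\R^N$ with $\vartheta(0)=0$, and $\vartheta$ is odd. For $n\in\Z^N$, the difference $\vartheta(\phi+2\pi n)-\vartheta(\phi)$ is independent of $\phi$, hence additive in $n$. Taking $\phi=-\pi n$ shows that it equals $2\vartheta(\pi n)$. As $\Gamma(\pi e_j)>0$ for all $j$, we get $\vartheta(\pi n)\in2\pi\Z$ for all $n$. This contradicts $\Gamma(\pi,\dots,\pi)<0$. In both cases, continuity of $|\Gamma|$ proves \eqref{5.1}.

For general $E$, form $E_n\supseteq E$ by keeping at most the first $n$ gaps and shrinking each about its midpoint by the factor $n/(n+1)$. The radii in \eqref{5.1} for $E_n$ converge to those for $E$. So each $w$ in the right-hand side of \eqref{5.1} is a limit of values $\al^{(n)}_0$ with $\al^{(n)}\in\cR_0(E_n)$. Since $|\al_k^{(n)}|\le\sin(\ga/4)<1$, a subsequence converges pointwise to some $\al\subset\D$ with $\al_0=w$. Along it, $f(U_{\al^{(n)}})\to f(U_\al)$ strongly for all $f\in C(\dD)$. This gives $\si(U_\al)\subseteq E$ and, by \eqref{2.3}, convergence of the functions $\cM_0$. Inequality \eqref{2.5} with $\eta=(\pi/2)\chi_{\dD\setminus E}$ passes to the limit, so $\al\in\cR_0(E)$ by Lemma \ref{l2.4}\,$(iv)$.
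\end{proof}

\section{Almost Periodic Verblunsky Coefficients}\label{s6}

For periodic coefficients $\ep$ is determined by the spectrum. In this section we show that almost periodic coefficients behave differently. Discrete Schr\"odinger operators with nonconstant almost periodic potential and no gaps are known \cite{Po83}, \cite{GSV19}, as are quasi-periodic CMV operators whose spectrum contains intervals \cite{ZP25}. We glue long stretches of nearby periodic sequences, a device used for other purposes in \cite{Av09}.

Fix $b<1$; all sequences below are bounded by $b$. Write $\si_\al=\si(U_\al)$. For compact $K\subseteq\dD$ let $K^t$ be its closed $t$-neighborhood, and let $d_H$ be the Hausdorff distance, both with respect to arc length. There is $C=C(b)$ such that
\begin{equation}\label{6.1}
\|U_\al-U_\be\|\le C\|\al-\be\|_\infty,\qquad d_H(\si_\al,\si_\be)\le C\|\al-\be\|_\infty .
\end{equation}
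Periods $p$ are taken to be multiples of $6$. For $p$-periodic $\al$ and $0<r\le b-\|\al\|_\infty$, let $\mathcal B(\al,r)$ be the set of $p$-periodic $\be$ with $\|\be-\al\|_\infty\le r$, and put
\[
K(\al,r)=\bigcup_{\be\in\mathcal B(\al,r)}\si_\be .
\]
By \eqref{6.1}, $K(\al,r)$ is compact, contained in $\si_\al^{Cr}$, and $d_H$-continuous in $r$.

\begin{lemma}\label{l6.1}
For $r>0$ there is $t(r)>0$, independent of $p$ and $\al$, such that $K(\al,r)\supseteq\si_\al^{t(r)}$. If in addition $d_H(\si_\al,A')\le t(r)$ for some closed arc $A'$, then $K(\al,r')$ is a closed arc, possibly $\dD$, for all admissible $r'\ge r$.
\end{lemma}

\begin{proof}
Let $T(c)$, $Z(\theta)$ be as in (F3). We claim that the map
\[
\Pi\colon\D^3\to SU(1,1),\qquad\Pi(c_1,c_2,c_3)=T(c_3)T(c_2)T(c_1),
\]
is open. As local coordinates of $X\in SU(1,1)$ use $X_{21}/X_{22}$ and $\arg X_{22}$. For $X=T(c_2)T(c_1)$ they equal $w=(c_1+c_2)/(1+\ol{c_1}c_2)$ and $-\arg(1-\ol{c_1}w)$. Since $(c_1,w)$ are coordinates on $\D^2$, this product is a submersion wherever $w\ne0$. Hence $\Pi$ is a submersion except possibly at the points $(c,-c,c)$. Each neighborhood of such a point contains a point $(c',-c',c)$ with $c'\ne c$, where $\Pi$ is a submersion and has the same value $T(c)$. This proves the claim.

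By compactness, there is a neighborhood $\mathcal N$ of the identity such that, whenever $\max_j|c_j|\le b$, the image under $\Pi$ of the $r/2$-neighborhood of $(c_1,c_2,c_3)$ contains $\Pi(c_1,c_2,c_3)\mathcal N$. Since $Z(\theta)T(c)=T(e^{i\theta}c)Z(\theta)$,
\[
T(c_3)Z(\theta)T(c_2)Z(\theta)T(c_1)Z(\theta)=\Pi(e^{2i\theta}c_1,e^{i\theta}c_2,c_3)Z(3\theta).
\]
So there is $t(r)>0$ such that any change of $\theta$ by at most $t(r)$ can be compensated, leaving this product fixed, by changing each $c_j$ by at most $r$. Doing so in each of the $p/3$ consecutive triples leaves the matrix in \eqref{A.3} fixed. This proves the first assertion.

Under the additional assumption, $\si_\al^{t(r)}$ is a union of arcs that meet $A'$, and it contains $A'$. So it is connected. Suppose $K(\al,r')$ is the disjoint union of compact sets $K_1\supseteq\si_\al^{t(r)}$ and $K_2$. By \eqref{6.1}, the set of $\be\in\mathcal B(\al,r')$ with $\si_\be\subseteq K_1$ is open and closed, and it contains $\al$. As $\mathcal B(\al,r')$ is convex, $K_2$ is empty.
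\end{proof}

\begin{lemma}\label{l6.2}
For each $\eta>0$ there is a periodic $\al'$ such that $\|\al'-\al\|_\infty\le r$, $\al'_k=\al_k$ for $1\le k\le p$, and $d_H(\si_{\al'},K(\al,r))\le\eta$.
\end{lemma}

\begin{proof}
We first show that for any CMV operator $U$, any $\ze\in\si(U)$, and any integer $\ell\ge1$, there is a unit vector $u$ supported on $\ell$ consecutive sites with
\begin{equation}\label{6.2}
\|(U-\ze)u\|\le9\ell^{-1/2}.
\end{equation}
Take a unit vector $f$ with $\|(U-\ze)f\|^2\le1/\ell$, and let $\chi_j$ be the indicator function of $(j,j+\ell]$. The commutator $[U,\chi_j]$ has norm at most $2$ and involves only the entries of $f$ at the four sites around each end of this interval. Hence $\sum_j\|[U,\chi_j]f\|^2\le32$ and $\sum_j\|(U-\ze)\chi_jf\|^2\le66$. Since $\sum_j\|\chi_jf\|^2=\ell$, a normalized $\chi_jf$ satisfies \eqref{6.2}. Note that $(U-\ze)u$ involves only $\ell+3$ consecutive Verblunsky coefficients.

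Given $s>0$, choose an $s$-dense chain $\al=\be^0,\be^1,\dots,\be^N=\al$ in $\mathcal B(\al,r)$ with $\|\be^{j+1}-\be^j\|_\infty\le s$. Let $q\ge\ell+p+3$ be a multiple of $p$, and let $\al'$ be the $Nq$-periodic sequence equal to $\be^j$ on $(jq,(j+1)q]$, $0\le j<N$.

On any $\ell+3$ consecutive sites, $\al'$ is within $s$ of a single $\be^j$. By \eqref{6.1} and \eqref{6.2}, each point of $\si_{\al'}$ is thus within $O(\ell^{-1/2}+s)$ of $K(\al,r)$. Conversely, a vector satisfying \eqref{6.2} for $U_{\be^j}$ can be translated by a multiple of $p$ so that all the coefficients involved lie in $(jq,(j+1)q]$. It then satisfies \eqref{6.2} for $U_{\al'}$. As the chain is $s$-dense, each point of $K(\al,r)$ is within $O(\ell^{-1/2}+s)$ of $\si_{\al'}$. The implied constants depend only on $b$, so it remains to take $\ell$ large and $s$ small.
\end{proof}

\begin{theorem}\label{t6.3}
For every closed arc $A$ with $0<|A|\le2\pi$ there is a Bohr almost periodic sequence $\al$ such that $\|\al\|_\infty<1$, $\si(U_\al)=A$, and $|\al_1|\ne|\al_2|$. If $A=\dD$, then $\al$ can be chosen limit-periodic.
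\end{theorem}

\begin{proof}
Let $L=|A|$, $a=\cos(L/4)$, $b\in(a,1)$, and $r_n=2^{-n-2}(b-a)$, $n\ge0$. Choose $0<L_0<L_1<\cdots$ converging to $L$ with $L-L_n\le t(r_n)$ and $\cos(L_0/4)<(a+b)/2$. Then choose $r_n'\in(0,r_n]$ and $\eta_n\in(0,t(r_n')]$ so small that
\begin{equation}\label{6.3}
2Cr_n'+2\eta_n\le L_{n+1}-L_n .
\end{equation}
In particular, $2\eta_n\le t(r_n)$ and $\eta_n\to0$. We construct periodic sequences $\be^{(n)}$ and arcs $A_n$ with
\[
|A_n|=L_n,\qquad d_H(\si_{\be^{(n)}},A_n)\le\eta_n,\qquad\|\be^{(n+1)}-\be^{(n)}\|_\infty\le r_n .
\]

The spectrum for the constant sequence $\cos(L_0/4)$ is an arc $A_0$ of length $L_0$. Let $\be^{(0)}$ be a sufficiently small periodic perturbation of it with $|\be^{(0)}_1|\ne|\be^{(0)}_2|$ and $\|\be^{(0)}\|_\infty\le(a+b)/2$. Since $\sum_nr_n=(b-a)/2$, all later sequences are bounded by $b$.

Given $\be^{(n)}$ and $A_n$, Lemma \ref{l6.1} shows that $K(\be^{(n)},r)$ is an arc for $r_n'\le r\le r_n$. Its length is continuous in $r$. At $r=r_n'$ the length is at most $L_{n+1}$ by \eqref{6.3}. At $r=r_n$ it is at least $\min\{2\pi,L_n+2t(r_n)-2\eta_n\}\ge L$. So one of these arcs has length $L_{n+1}$, and we call it $A_{n+1}$. Lemma \ref{l6.2} with $\eta=\eta_{n+1}$ provides $\be^{(n+1)}$ and leaves the entries at the sites $1$ and $2$ unchanged.

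The uniform limit $\be$ is limit-periodic, and $|\be_1|\neq|\be_2|$. By \eqref{6.1}, $\si_\be$ is the Hausdorff limit of the arcs $A_n$, so it is an arc of length $L$. By (F2), $\al_k=\lambda^k\be_k$ has spectrum $A$ for a suitable $\lambda\in\dD$. If $A=\dD$, take $\lambda=1$.
\end{proof}

\appendix

\section{Standard Facts on Caratheodory Functions and Scalar CMV Operators}\label{A}

The results quoted here can be found in \cite[Sects.\ 3, 4, Apps.\ A, B]{GZ06} and \cite{Si05}.

A Caratheodory function is an analytic function $F$ on $\D$ with $\Re F>0$. It has the form $F(z)=ic+\int(\ze+z)(\ze-z)^{-1}d\mu(\ze)$ with $c\in\R$ and a finite positive measure $\mu\neq0$, and $\mu(\{\ze\})=\lim_{r\uparrow1}(1-r)F(r\ze)/2$. Its radial limits are finite and nonzero a.e. The bounded harmonic function $\arg F$ is the Poisson integral of its boundary function $\Xi$,
\begin{equation}\label{A.1}
\arg F=P[\Xi],\qquad\arg F(0)=\int_\dD\Xi\,d\mu_0,\qquad|\Xi|\le\pi/2 .
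\end{equation}
An open arc is free of the support of $\mu$ if and only if $F$ continues analytically through it with purely imaginary values. On such an arc, $\Im F(e^{i\theta})$ is strictly decreasing in $\theta$.

For scalar coefficients we use the following facts.

\smallskip\noindent
(F1) The functions $\Phi_k,\Psi_k$ satisfy
\begin{equation}\label{A.2}
\Psi_k=\frac{\al_k+z\Psi_{k-1}}{1+\ol{\al_k}z\Psi_{k-1}},\qquad
\Phi_{k-1}=z\,\frac{\Phi_k-\ol{\al_k}}{1-\al_k\Phi_k},
\end{equation}
so they have the Schur parameters given in Section \ref{s1}. By Schur's theorem, $\al\mapsto(z^{-1}\Phi_0,\Psi_0)$ is a bijection onto the pairs of analytic maps $\D\to\D$ that are not finite Blaschke products.

\smallskip\noindent
(F2) If $\be_k=\lambda g^k\al_k$ with $\lambda,g\in\dD$, then $\si(U_\be)=g\,\si(U_\al)$, $\Psi_k(gz;\be)=\lambda g^k\Psi_k(z;\al)$, and $\Phi_k(gz;\be)=\ol{\lambda g^k}\,\Phi_k(z;\al)$. Hence $R(g\ze;\be)=R(\ze;\al)$.

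\smallskip\noindent
(F3) Put $T(c)=(1-|c|^2)^{-1/2}\left(\begin{smallmatrix}1&\ol c\\c&1\end{smallmatrix}\right)$ and $Z(\theta)=\diag(e^{-i\theta/2},e^{i\theta/2})$. If $\al$ has even period $p$, then $U$ is reflectionless on $\si(U)$, and $e^{i\theta}\in\si(U)$ if and only if
\begin{equation}\label{A.3}
\big|\tr[T(\al_p)Z(\theta)\cdots T(\al_1)Z(\theta)]\big|\le2 .
\end{equation}

\noindent
(F4) The sequences supported on the sites $-1,0$ form a cyclic subspace for $U$. This subspace is the range of the operator $B_0$ in \eqref{2.3}, defined below.

\section{Weyl--Titchmarsh Theory for Operator-Valued Coefficients}\label{B}

For $\dim\cH<\infty$ the material of this appendix is essentially contained in \cite{CGZ07}. We give a direct derivation that covers every $\cH$.

Fix $k\in\Z$. Let $V_k$ be the one of $V,W$ that contains $\Theta_k$, and let $W_k$ be the other. Then $U_k=V_kW_k$ is unitarily equivalent to $U$, and $U_0=U$. Write $\delta_kx$ for the sequence equal to $x$ at $k$ and to $0$ elsewhere. For $z\in\D$ consider the system
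\begin{equation}\label{B.1}
v=V_k^*u,\qquad u=zW_k^*v .
\end{equation}
Each block $\Theta_j$ contributes one equation, which links the sites $j-1$ and $j$. A \emph{left solution} is a square summable pair $(u,v)$ on $(-\infty,k]$ satisfying the equations with $j\le k$. A \emph{right solution} is a square summable pair on $[k,\infty)$ satisfying those with $j>k$.

Let $V_\pm,W_\pm$ be the direct sums of the blocks of $V_k,W_k$ with $j>k$ and $j\le k$, respectively. Then $V_-$ and $W_+$ are unitary on their half-lattices, while $W_-$ and $V_+$ are extended by zero at the site $k$. The left solutions with $u(k)=x$ and the right solutions with $v(k)=y$ are described by
\[
v=V_-^*u,\ \ u=zW_-^*v+\delta_kx,\qquad\text{and}\qquad u=zW_+^*v,\ \ v=V_+^*u+\delta_ky .
\]
By the Neumann series, each system has exactly one solution, and it is analytic in $z$. We define $\Psi_k(z)x=v(k)$ for the first and $\Phi_k(z)y=u(k)$ for the second. Taking norms gives, respectively,
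\[
\|x\|^2-\|v(k)\|^2=(1-|z|^2)(\|v\|^2-\|v(k)\|^2),\quad\|y\|^2-\|u(k)\|^2=(1-|z|^2)\|v\|^2 .
\]
So $\Psi_k$ and $\Phi_k$ are contraction-valued, and they have strong radial limits a.e.\ \cite[Sect.\ V.2]{SF70}. The first terms of the series are
\begin{equation}\label{B.2}
\Psi_k(z)=\al_k+O(z),\qquad\Phi_k(z)=-z\al_{k+1}^*+O(z^2),
\end{equation}
and $\|\Phi_k(z)\|\le|z|$ by the Schwarz lemma.

\begin{proof}[Proof of Lemma \ref{l2.2}]
The off-diagonal entries of $D\cS_kD^{-1}$ are $z^{-1}\Phi_k$ and $z\Psi_k$. So analyticity and \eqref{2.2} follow from \eqref{B.2}.

Define $B_k(p,q)^\top=\delta_kp+V_k\delta_kq$. Given $p,q\in\cH$, put
\[
f=(I-zU_k^*)^{-1}B_k(p,q)^\top,\qquad v=V_k^*f,\qquad u=f-V_k\delta_kq .
\]
Then $v-\delta_kq=V_k^*u$ and $u-\delta_kp=zW_k^*v$. Hence $(u,v-\delta_kq)$ restricts to a left solution and $(u-\delta_kp,v)$ to a right solution. This means $(I-\cS_k)(u(k),v(k))^\top=(p,q)^\top$. Furthermore,
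\[
B_k^*f=\binom{u(k)+\al_k^*q}{v(k)},\qquad B_k^*B_k\binom pq=\binom{p+\al_k^*q}{\al_kp+q}.
\]
Since $(U_k+z)(U_k-z)^{-1}=2(I-zU_k^*)^{-1}-I$ and $\cM_k=2(I-\cS_k)^{-1}-I$, we obtain \eqref{2.3}.

Finally, let $z\ne0$ and $J=\diag(I,-I)$. The equation that $\Theta_k$ contributes to \eqref{B.1} is equivalent to
\[
\binom{u(k)}{v(k)}=T_k\binom{v(k-1)}{u(k-1)},\qquad
T_k=\begin{pmatrix}\rho_k^{-1}&\rho_k^{-1}\al_k^*\\ \widetilde\rho_k^{\,-1}\al_k&\widetilde\rho_k^{\,-1}\end{pmatrix}.
\]
Using $\widetilde\rho_k\al_k=\al_k\rho_k$, one checks that $T_k^{-1}=JT_k^*J$. The substitution $(u,v)\mapsto(zv,u)$ turns \eqref{B.1} for $k$ into \eqref{B.1} for $k-1$, block by block. Hence the subspaces
\[
L_k^-=\{(x,\Psi_kx)^\top\,|\,x\in\cH\},\qquad L_k^+=\{(\Phi_ky,y)^\top\,|\,y\in\cH\}
\]
satisfy $L_k^\pm=T_kDL_{k-1}^\pm$. They span $\cH^2$ because $I+\cS_k$ is invertible. Applying $\cM_k(I-\cS_k)=I+\cS_k$ to $(x,0)^\top$ and $(0,y)^\top$ shows that $\cM_kJ=\mp I$ on $L_k^\pm$. Therefore $\cM_kJ=T_kD\cM_{k-1}JD^{-1}T_k^{-1}$, which is \eqref{2.4}.
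\end{proof}

\end{document}
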